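# Multifaced Janus Theories with Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four-dimensional $\mathcal N=4$ Yang–Mills theory whose coupling $e^2$ and angle $\theta$ are arbitrary functions of all three spatial coordinates. For every such profile we give a Lagrangian with four supercharges. We prove that four is the maximum for a generic profile, among all static deformations by operators of lower dimension. A fifth supercharge can be preserved when $e^2$ is harmonic, with $\theta$ still arbitrary. We also obtain exact non-Abelian BPS dyons for every profile.

## 1. Introduction and Conclusion

Janus field theories have couplings that vary in space. They first appeared as duals of dilatonic deformations of $AdS_5$ [1]. A varying coupling breaks supersymmetry, but part of it can be restored by adding operators of lower dimension [2]. Gaiotto and Witten [3] preserved eight supercharges for $\tau=\theta/2\pi+4\pi i/e^2$ depending on one coordinate and moving along a semicircle.

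Kim, Koh and Lee [4,5] allowed dependence on two or three coordinates. In Ref. [5] $\tau$ is still confined to a semicircle, and the theories with $\tau(x,y,z)$ have at most two supercharges. Maxfield [6] described Janus theories as backgrounds of conformal supergravity, including an arbitrary $\tau(z)$ with four supercharges. Choi, Fernández-Melgarejo and Sugimoto [7] derived general supersymmetry conditions and solved them for classes of couplings depending on two coordinates or on time. Backgrounds of $\mathcal N=1$ theories were studied in Ref. [8]. To our knowledge, the supersymmetry of a general $\tau(x,y,z)$ has not been determined.

In this work we determine it. A *completion* of a smooth profile $\tau(x,y,z)$ is the $\mathcal N=4$ Lagrangian on flat space with this coupling, plus any gauge-invariant operators of dimension less than four with static coefficients. We count the real supercharges with time-independent parameters. Our results are the following.

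**(A)** Every $\tau(x,y,z)$ has a completion with four supercharges.

**(B)** There is a nonzero polynomial $\Pi$ in $1/e^2$, $\theta$ and finitely many of their derivatives, independent of the gauge group, with the following property. If a profile on $\mathbb R^3$ has a completion with five or more supercharges, then $\Pi$ vanishes at every point. Thus four is the maximum for an open and dense set of profiles.

**(C)** On any region where $\nabla^2e^2=0$, there is a completion with five supercharges for every $\theta(x,y,z)$. This includes constant $e^2$ on all of $\mathbb R^3$.

Result (A) removes the semicircle condition of Ref. [5] and doubles the supersymmetry. Result (B) shows that (A) cannot be improved in general. Result (C) shows that genericity is needed in (B) even for profiles with no symmetry. In the theory of (A), every ordinary BPS monopole also gives an exact dyon. The dyons of Ref. [5] were solved only in the Abelian limit near a sharp interface.

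The analysis is classical. We prove that $\Pi$ exists but do not compute it, and we do not classify all profiles with more than four supercharges.

Sec. 2 derives the supersymmetry conditions. Sec. 3 proves (A), and Sec. 4 treats the vacua and dyons of that theory. Sec. 5 proves (C), and Sec. 6 proves (B).

## 2. The General Lagrangian and Its Supersymmetry

The conditions derived here are a three-dimensional form of those in Ref. [7]. We rederive them to fix conventions.

### 2.1 notation

Indices $k,l,m$ run over $1,2,3$ and $a,b,c$ over $4,\dots,9$. The gauge group is compact and simple, and ${\rm Tr}$ is a positive invariant form. With $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, $E_k=F_{0k}$ and $B_k=\frac12\varepsilon_{klm}F_{lm}$, define

$$\kappa=\frac1{e^2}+\frac{i\theta}{8\pi^2},\qquad P=p+iq=-\tfrac12e^2\nabla\bar\kappa,\qquad \mathcal F=\frac{E+iB}{e}.\tag{2.1}$$

Thus $p=\nabla\log e$ and $q=e^2\nabla\theta/16\pi^2$.

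Spinors have 16 real components and inner product $\langle\,,\rangle$. The $Spin(9)$ matrices $\gamma^k,\gamma^a$ are real and symmetric. Complex numbers act on spinors through $i=\gamma^{123}$. Then $\gamma^k$ is complex linear, $\gamma^a$ is antilinear, and $\gamma^k\gamma^l=\delta_{kl}+i\varepsilon_{klm}\gamma^m$. The orthogonal maps commuting with all $\gamma^k$ form $U(4)$, generated by $i$ and $\gamma^{ab}$.

We will use an explicit model. A spinor is a column with two entries in $\mathbb H\otimes\mathbb C$. The quaternion units are $j_k$, and $\mathbf w=w_kj_k$ for a vector $w$. A bar conjugates only the factor $\mathbb C$. We take

$$\gamma^k\epsilon=-i\epsilon j_k,\qquad \gamma^9\epsilon=\bar\epsilon,\qquad \gamma^a\epsilon=i\Sigma^a\bar\epsilon\quad(a=4,\dots,8).\tag{2.2}$$

The $\Sigma^a$ are anticommuting traceless Hermitian $2\times2$ matrices over $\mathbb H$, with $\Sigma^8={\rm diag}(1,-1)$ and the other four off-diagonal.

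### 2.2 the supersymmetry conditions

With canonically normalized scalars and fermions, the most general completion is, up to total derivatives,

$$\begin{aligned}\mathcal L={\rm Tr}\Big[&\tfrac12{\rm Re}\,\kappa(E+iB)^2+\tfrac12(\mathcal D_0\phi_a)^2-\tfrac12(\mathcal D_k\phi_a)^2-\tfrac14e^2[\phi_a,\phi_b]^2\\&+4\phi_a{\rm Re}(T^a\!\cdot\mathcal F)-\tfrac12m_{ab}\phi_a\phi_b+\tfrac12\langle\Psi,\mathsf D\Psi\rangle\Big]-C(\phi),\end{aligned}\tag{2.3}$$

$$\mathsf D=\mathcal D_0-\gamma^k\mathcal D_k-e\gamma^a[\phi_a,\cdot\,]-M .$$

Here $\mathcal D_\mu=D_\mu+V_\mu$ contains a background $SO(6)$ connection, the $T^a$ are complex vectors, $C$ is cubic, and $M$ is antisymmetric. We suppress the conventional factor $\sqrt{-1}$ in fermion bilinears. Put $T_k=T_k^a\gamma^a$, $\bar T_k=\bar T^a_k\gamma^a$ and $4T^a=u^a+iw^a$. Any $M$ can be written as

$$M=\mu+\gamma^k(X_k-\bar T_k)+\tfrac i2\,q\cdot\gamma+\gamma^kY_k-Y_0,\tag{2.4}$$

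where $\mu=\frac16\mu_{abc}\gamma^{abc}$, $X_k$ is a complex combination of the $\gamma^a$, and $Y_\mu\in u(4)$.

The supersymmetry transformation has spinor parameters $\epsilon(x)$ and $\chi^a(x)$:

$$\begin{gathered}\delta A_0=e\langle\Psi,\epsilon\rangle,\qquad\delta A_k=e\langle\Psi,\gamma^k\epsilon\rangle,\qquad\delta\phi_a=\langle\Psi,\gamma^a\epsilon\rangle,\\ \delta\Psi=\Big(\mathcal F\cdot\gamma+(\mathcal D_0\phi_a+\gamma^k\mathcal D_k\phi_a)\gamma^a+\tfrac e2[\phi_a,\phi_b]\gamma^{ab}\Big)\epsilon+\phi_a\chi^a .\end{gathered}\tag{2.5}$$

The terms in $\delta\mathcal L$ cubic in $\Psi$ cancel by the usual Fierz identity. If $\mathcal E^\mu,\mathcal E^a$ are the Euler–Lagrange expressions of the bosonic Lagrangian, invariance therefore means

$$\mathsf D\,\delta\Psi+\big(e\mathcal E^0+e\mathcal E^k\gamma^k+\mathcal E^a\gamma^a\big)\epsilon=0 .\tag{2.6}$$

The terms of highest dimension cancel as they do for constant coupling.

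Consider the part of (2.6) linear in the fields. It says that $\delta\Psi$ obeys the linearized Dirac equation whenever

$$\begin{aligned}(\nabla+iq)\cdot\mathcal F&=P\cdot\bar{\mathcal F}-(\nabla-p)\cdot(u^a\phi_a),\\ \partial_0\mathcal F&=i(\nabla+iq)\times\mathcal F+iP\times\bar{\mathcal F}-\partial_0(u^a\phi_a)-(\nabla-p)\times(w^a\phi_a),\\ (\mathcal D_0^2-\mathcal D_k^2)\phi_a&=4{\rm Re}(T^a\!\cdot\mathcal F)-m_{ab}\phi_b .\end{aligned}$$

Apart from their scalar sources, the first two equations give

$$(\partial_0-\gamma^l\partial_l)(\mathcal F\cdot\gamma\,\epsilon)=-\gamma^l(\mathcal F\cdot\gamma)(\partial_l-iq_l)\epsilon-(\bar{\mathcal F}\cdot\gamma)(P\cdot\gamma)\epsilon .$$

Set $U_k=V_k-\frac i2q_k+Y_k$ and $U_0=V_0+Y_0$. The coefficient of $\mathcal F_k$ in (2.6) is $\gamma^kU_0\epsilon-\gamma^l\gamma^k(\partial_l+U_l)\epsilon+2T_k\epsilon$. Its vanishing is equivalent to

$$\partial_k\epsilon+\big(U_k+\gamma^kU_0+i\varepsilon_{klm}\gamma^mT_l\big)\epsilon=0 .\tag{2.7}$$

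The coefficients of $\bar{\mathcal F}_k$ and $\mathcal D_0\phi_a$ give

$$2X_k\epsilon=\gamma^k\big(P\cdot\gamma-\mu-\gamma^l\bar T_l+\gamma^lX_l\big)\epsilon,\tag{2.8}$$

$$\chi^a=-\gamma^a(\mathcal D_0+\gamma^l\mathcal D_l)\epsilon+M\gamma^a\epsilon+u^a\!\cdot\gamma\,\epsilon .\tag{2.9}$$

With (2.9), the coefficient of $\mathcal D_k\phi_a$ gives

$$2\gamma^a(\mathcal D_k+\gamma^k\mathcal D_0)\epsilon+\{M,\gamma^k\}\gamma^a\epsilon+4i\varepsilon_{klm}\gamma^m\bar T_l^a\epsilon=0 .$$

By (2.4) and (2.7), this reduces to

$$[\gamma^a,Y_k]\epsilon-\gamma^k[\gamma^a,Y_0]\epsilon=i\varepsilon_{klm}\gamma^mX_l\gamma^a\epsilon .\tag{2.10}$$

Finally, if $R_{\mu\nu}$ is the curvature of $V$, the coefficient of $\phi_a$ gives

$$\begin{aligned}m_{ab}\gamma^b\epsilon={}&\big(\gamma^k[R_{0k},\gamma^a]-\tfrac12\gamma^{kl}[R_{kl},\gamma^a]\big)\epsilon+(\mathcal D_0-\gamma^k\mathcal D_k-M)\chi^a\\&+\Big((\mathcal D-p)\cdot u^a-\gamma\cdot\big(\mathcal D_0u^a+(\mathcal D-p)\times w^a\big)\Big)\epsilon .\end{aligned}\tag{2.11}$$

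Equations (2.7)–(2.11) are necessary for any completion.

### 2.3 the $X=Y=0$ case

In this case (2.10) is trivial, and (2.8), (2.9) become

$$P\cdot\gamma\,\epsilon=(\mu+\gamma^l\bar T_l)\epsilon,\tag{2.12}$$

$$\chi^a=\gamma^a(2V_0+\gamma^lT_l)\epsilon+\mu\gamma^a\epsilon+2\gamma^lT^a_l\epsilon .\tag{2.13}$$

Apart from the contribution of $C$, the only remaining term in (2.6) is $\frac e2[\phi_a,\phi_b]$ times

$$\gamma^{ab}(\mathcal D_0-\gamma^k\mathcal D_k)\epsilon-(p\cdot\gamma+M)\gamma^{ab}\epsilon-\gamma^a\chi^b+\gamma^b\chi^a .$$

Eq. (2.7) gives $(\mathcal D_0-\gamma^k\mathcal D_k)\epsilon=(4V_0+2\gamma^lT_l-\frac i2q\cdot\gamma)\epsilon$. Commute $\bar T_l$ through $\gamma^{ab}$ and use (2.12) and (2.13). For $a\ne b$ the expression becomes $-[\gamma^a,\{\gamma^b,\mu\}]\epsilon=4\mu_{abc}\gamma^c\epsilon$. It is cancelled by

$$C=\tfrac23\,e\,\mu_{abc}{\rm Tr}\,\phi_a[\phi_b,\phi_c].\tag{2.14}$$

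With this $C$, Eqs. (2.7) and (2.11)–(2.13) are sufficient for invariance of the full non-Abelian theory.

## 3. 4 Supersymmetric Lagrangian for Arbitrary Coupling

Let $\phi=\phi_9+i\phi_8$. For any $\tau(x,y,z)$ choose

$$\begin{gathered}V_k=\tfrac12q_k\gamma^{89},\qquad T_k=\tfrac12\bar P_k(\gamma^9+i\gamma^8),\qquad V_0=\mu=X=Y=C=0,\\ -\tfrac12m_{ab}\phi_a\phi_b=\tfrac12|P|^2|\phi|^2+\tfrac14e^2\,{\rm Re}(\phi^2\nabla^2\kappa).\end{gathered}\tag{3.1}$$

Then $\mathcal D_k\phi=(D_k+iq_k)\phi$, and the mixing term in (2.3) is $2{\rm Re}(\phi\,\bar P\cdot\mathcal F)$. All corrections vanish where $\tau$ is constant. We claim that the Lagrangian is invariant for the four constant spinors

$$\epsilon=(\xi,0),\quad \xi\in\mathbb H,\qquad\text{that is,}\qquad\gamma^9\epsilon=\epsilon,\quad\gamma^8\epsilon=i\epsilon .\tag{3.2}$$

These are the supersymmetries of a static half-BPS line in an $\mathcal N=2$ subalgebra. The choice (3.1) is suggested by regarding $\tau$ as a background $\mathcal N=2$ chiral multiplet. That idea was used for walls in Ref. [9], and chiral backgrounds with this projection occur in stationary supergravity solutions [10]. The check below does not rely on it.

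On the spinors (3.2) we have $\gamma^{89}\epsilon=i\epsilon$, $T_k\epsilon=0$ and $\bar T_k\epsilon=P_k\epsilon$. Hence (2.7) and (2.12) hold, and (2.13) gives $\phi_a\chi^a=\phi\,\bar P\cdot\gamma\,\epsilon$.

It remains to check (2.11). Both sides vanish for $a=4,\dots,7$. For $a=8,9$, multiply by $\phi_a$ and take $\mathcal D_\mu\phi=0$ at the point considered. On spinors with only an upper entry,

$$\mathcal D_0-\gamma^k\mathcal D_k-M=\partial_0-\gamma^k(\partial_k+iq_k)+(P\cdot\gamma)\gamma^9 .\tag{3.3}$$

The three terms on the right of (2.11) are then $\epsilon$ multiplied by

$$\phi\,(\nabla\times q)\cdot\gamma,$$

$$-\phi\,\nabla\cdot\bar P-\phi\,(\nabla\times q)\cdot\gamma-(P\cdot P)\bar\phi,$$

$$(\nabla\cdot\bar P-|P|^2)\phi+(\nabla\cdot P-|P|^2)\bar\phi .$$

The curl of $w^a$ drops out of the last line because $\nabla\times\bar P=P\times\bar P$. The sum is

$$-|P|^2\phi+(\nabla\cdot P-2p\cdot P)\bar\phi=-|P|^2\phi-\tfrac12e^2(\nabla^2\bar\kappa)\bar\phi .$$

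Acting on $\epsilon$, this equals $m_{ab}\phi_a\gamma^b\epsilon$ for the mass term in (3.1). This proves (A).

## 4. The Vacuum Structure and BPS Equations

In the theory of Sec. 3, set $\Psi$ and $\phi_4,\dots,\phi_7$ to zero and write $\Phi=e\phi=\Phi_9+i\Phi_8$. Then

$$e\,\delta\Psi=\big((E+iB+D\Phi)\cdot\gamma+D_0\Phi+i[\Phi_8,\Phi_9]\big)\epsilon .\tag{4.1}$$

For static fields with $A_0=\Phi_9$, this vanishes for all four supercharges exactly when $B=-D\Phi_8$.

Define $\Lambda={\rm Re}(\kappa\Phi)$. The momentum conjugate to $A_k$ is

$${\rm Re}\,\kappa(E+iB)-{\rm Re}(\Phi\nabla\kappa)=-D\Lambda .$$

The BPS equation and the Gauss law are therefore

$$B_k=-D_k\Phi_8,\qquad D_k^2\Lambda+[\Phi_8,[\Phi_8,\Lambda]]=0 .\tag{4.2}$$

The other field equations follow from (2.6), because $\gamma^k\epsilon$ and $\gamma^a\epsilon$ are linearly independent.

The coupling has disappeared from (4.2). These are the primary and secondary BPS equations of the undeformed theory [11]. Each solution gives an exact solution for every profile, with

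$$A_0=\Phi_9=e^2\Big(\Lambda+\frac{\theta}{8\pi^2}\Phi_8\Big).\tag{4.3}$$

Constant commuting $\Phi_8$ and $\Lambda$ give Coulomb vacua. Any smooth BPS monopole, of any charge and at any position, gives a smooth dyon on taking $\Lambda$ proportional to $\Phi_8$.

## 5. An Additional Supersymmetry

Suppose that $e^2$ is harmonic, or equivalently that

$$\Delta\equiv\nabla\cdot p+2|p|^2=0 .\tag{5.1}$$

Add to (3.1) the following backgrounds, together with the cubic term (2.14):

$$\begin{gathered}\delta V_k={\rm diag}(0,v_k),\qquad v_k=-\varepsilon_{klm}p_lj_m,\qquad V_0={\rm diag}(0,\mathbf q),\\ \mu\,(\xi,\xi')=(0,-i\mathbf P\bar\xi'),\qquad m_{ab}=|P|^2\delta_{ab}\quad(a,b=4,\dots,7).\end{gathered}\tag{5.2}$$

The connection $v_k$ has the form of the 't Hooft ansatz. We show that the spinors (3.2) and the fifth spinor $\eta=(0,1)$ are all supersymmetries.

The new terms do not affect (2.7) and (2.12) for the spinors (3.2). For $\eta$ we have $T_k\eta=\bar P_k\eta$ and $\bar T_k\eta=0$. Then (2.12) is immediate, and (2.7) is the identity

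$$v_k-iq_k-i\mathbf qj_k+\varepsilon_{klm}\bar P_lj_m=0 .$$

To verify (2.11), we check that $\delta\Psi$ solves the linearized Dirac equation. For an entry $r+is$ with $r,s\in\mathbb H$, that equation is

$$\begin{aligned}&\text{upper:}&&\dot r=(\partial_k+p_k)sj_k,&&\dot s-2s\mathbf q+(\partial_k-p_k)rj_k=0,\\&\text{lower:}&&\dot r=(\partial_k+v_k)sj_k-\mathbf ps,&&\dot s+2\mathbf qs+(\partial_k+v_k)rj_k+\mathbf pr=0 .\end{aligned}\tag{5.3}$$

We use the identities $v_kj_k=-2\mathbf p$, $v_k\mathbf wj_k=-2p\cdot w$, $v_kv_k=-2|p|^2$, $\partial_kv_k=0$ and

$$\varepsilon_{mkl}(\partial_kv_l+v_kv_l)+\partial_m\mathbf p+[v_m,\mathbf p]=\Delta\,j_m .\tag{5.4}$$

First take the scalars $\phi_4,\dots,\phi_7$. Let the quaternion $g$ be the lower left entry of $\phi_a\Sigma^a$. Its field equation is

$$\ddot g+2\mathbf q\dot g-(\partial_k+v_k)^2g+|p|^2g=0 .\tag{5.5}$$

For $\epsilon=(\xi,0)$, $\delta\Psi$ has only a lower entry, with

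$$s=\dot g\xi,\qquad r=(\partial_k+v_k)g\xi j_k-\mathbf pg\xi .$$

The first lower equation holds identically. By (5.4) and (5.5), the second reduces to $\Delta\,j_lg\xi j_l=0$.

For $\eta$, $\delta\Psi$ has only an upper entry, with $s=\dot g^\dagger$ and $r=(\partial_k+p_k)g^\dagger j_k$, where $\dagger$ is quaternion conjugation. The first upper equation holds identically. By the conjugate of (5.5), the second reduces to $\Delta\,g^\dagger=0$.

Next take the gauge field and $\phi_8,\phi_9$. For the spinors (3.2) nothing changes from Sec. 3. Write $\mathcal F+(\nabla+p)\phi=G+iH$ with real $G,H$, and put $H'=H-2(\nabla-p)\phi_8$. The nonzero entry of $\delta\Psi$ is

$$\begin{aligned}&\epsilon=(1,0):&&r=\dot\phi_9+\mathbf H,&&s=\dot\phi_8-\mathbf G&&\text{(upper)},\\&\eta:&&r=\dot\phi_9+\mathbf H',&&s=-\dot\phi_8-\mathbf G&&\text{(lower)}.\end{aligned}$$

Insert these into (5.3). The first equations of the two pairs coincide. So do the vector parts of the second equations, since $(\nabla-p)\times(\nabla-p)\phi_8=0$. The two scalar parts are

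$$\ddot\phi_8-2q\cdot G-(\nabla-p)\cdot H,\qquad-\ddot\phi_8+2q\cdot G-(\nabla+3p)\cdot H' .$$

By the Bianchi identity their sum is $-4\Delta\,\phi_8$. The upper equations hold by Sec. 3, so the lower ones hold when $\Delta=0$. This proves (C).

## 6. Maximal Supersymmetry for Generic Coupling

Suppose a completion on $\mathbb R^3$ has a five-dimensional space $S$ of supersymmetry parameters. We show that one of the two real components of $\kappa$ then obeys an evolution equation, which a generic profile cannot satisfy.

We include $\det(\partial_k\partial_l{\rm Re}\,\kappa)$ and $|\nabla{\rm Re}\,\kappa\times\nabla{\rm Im}\,\kappa|^2$ as factors of $\Pi$. We may therefore work on the open set $O$ where both are nonzero, and assume it is not empty.

### 6.1 the parameters at a point

The matrix multiplying $\epsilon$ in (2.7) is antisymmetric. Inner products on $S$ are therefore constant, and we fix an orthonormal basis $\epsilon_A$.

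Let $K_k=\langle\epsilon,\gamma^k\epsilon\rangle$. Eq. (2.7) shows that $\partial_kK_l$ is antisymmetric in $k,l$. So $K$ is a bounded Killing vector of $\mathbb R^3$, and is constant. Contracting (2.8) with $\gamma^k$ gives

$$P\cdot\gamma\,\epsilon=M'\epsilon,\qquad M'=\mu+\gamma^l\bar T_l-\tfrac13\gamma^lX_l .$$

Both $M'$ and $iM'$ are antisymmetric, so $P\cdot K=0$. Thus $K\cdot\nabla\kappa=0$ everywhere. The Hessian of ${\rm Re}\,\kappa$ is invertible on $O$, so $K=0$. Polarizing,

$$\langle\epsilon,\gamma^k\epsilon'\rangle=0\qquad(\epsilon,\epsilon'\in S).\tag{6.1}$$

At a point of $O$, $S$ cannot contain both a nonzero $\epsilon$ and $i\epsilon$. Otherwise the antilinearity of $M'$ would give $P\cdot\gamma\,\epsilon=0$, whereas (6.1) gives $|P\cdot\gamma\,\epsilon|=|P||\epsilon|$.

We now classify $S$ at a point of $O$. Regard the spinors as a right $\mathbb H$-module of dimension four, with quaternionic inner product $(\,,)$. The form $h(\epsilon,\epsilon')=(\epsilon,i\epsilon')$ is skew-Hermitian and nondegenerate. Eq. (6.1) says that $h$ is real on $S$, so it restricts to a real antisymmetric form. Let this form have rank $2r$ and kernel $S_0$.

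On $W=S\mathbb H$ the form $h$ also has rank $2r$, and its radical is $S_0\mathbb H$. Let $d$ be the quaternionic dimension of this radical. Nondegeneracy of $h$ gives $d\le4-(d+2r)$. Since $S_0$ lies in the radical, $5-2r\le4d$. Hence $(r,d)=(0,2)$ or $(1,1)$.

If $r=0$, then $W\perp iW$, and a $U(4)$ transformation maps $W$ to the real columns $\mathbb H^2$. If $S$ also contains a quaternionic line, we can arrange that $S=(\mathbb H,0)\oplus\mathbb R(0,1)$.

If $r=1$, we can take the radical to be $(\mathbb H,0)$, with $S_0=({\rm Im}\,\mathbb H,0)$. The upper entries of $S$ are then real, and the lower entries form a real two-plane on which $h$ is real and nonzero. Rotate one element of this plane to $1$, and let $c+ic'$ be an independent one, with $c,c'\in\mathbb H$. Reality of $h(1,c+ic')$ makes $c'$ real and nonzero. The vanishing of $h(c+ic',c+ic')$ then makes $c$ real. So the plane is $\mathbb C$. Some nonzero vector of $S$ has zero upper entry, and a phase rotation of the lower entry makes it $(0,1)$.

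Up to $U(4)$ there are therefore two cases:

- **Type I.** $S$ is spanned by $({\rm Im}\,\mathbb H,0)$, $(0,1)$ and $(\cos\beta,i\sin\beta)$. Here $\cos\beta\ne0$, since $S$ contains no pair $\epsilon,i\epsilon$.
- **Type II.** $S\subset\mathbb H^2$, and $S$ contains no quaternionic line.

We need one algebraic fact for each type.

**(a)** *Let $a_0\xi+a_l\xi j_l=0$ for all $\xi\in{\rm Im}\,\mathbb H$, with coefficients in $\mathbb H\otimes\mathbb C$. If two of $a_1,a_2,a_3$ are complex numbers, then all four coefficients vanish.*

Every complex linear map of $\mathbb H\otimes\mathbb C$ has a unique expression $\xi\mapsto a_0\xi+a_l\xi j_l$. A map killing ${\rm Im}\,\mathbb H$ has the form $\xi\mapsto\frac14(c\xi-cj_l\xi j_l)$. If $cj_l$ is a complex number for two values of $l$, then $c=0$.

**(b)** *Let $S$ be of type II. For all unit vectors $n$, except at most one pair $\pm n$, any $\mathbb H$-linear forms $a,a'$ on $\mathbb H^2$ with $a(\epsilon)=a'(\epsilon)\mathbf n$ on $S$ are zero.*

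Consider a nonzero solution. Since $S$ spans $\mathbb H^2$, $a'\neq0$. If $a,a'$ were independent, the equation would define a space of real dimension four, which cannot contain $S$. So $a=ca'$. Then $a'(S)$ lies in $\{\xi:c\xi=\xi\mathbf n\}$, which has dimension at most two and is stable under right multiplication by $\mathbf n$.

The line $L=\ker a'$ is not contained in $S$, so it meets $S$ in exactly three dimensions. At most one line can do so, because $3+3>5$. The two-plane $S/(S\cap L)\subset\mathbb H^2/L$ is stable under right multiplication by $\mathbf n$, and this fixes $n$ up to sign.

### 6.2 reduction to $X=Y=0$

Suppose that complex combinations $X_k$ of the $\gamma^a$ satisfy $X_k\epsilon=\gamma^k\zeta(\epsilon)$ on $S$, for some spinor $\zeta(\epsilon)$. We claim that $X_k=0$.

Write $X_k\epsilon=\mathsf X_k\bar\epsilon$, where $\mathsf X_k$ is a complex combination of Hermitian matrices. For real $\epsilon\in S$ we get $\mathsf X_1\epsilon=\mathsf X_2\epsilon j_3$ and its cyclic permutations.

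- For type I, (a) kills the first column of each $\mathsf X_k$, and hence the first row. The remaining entries are complex numbers, and $\epsilon=(0,1)$ kills them.
- For type II, choose the axes so that (b) holds for $j_3$. Applying it to real and imaginary parts gives $\mathsf X_1=\mathsf X_2=0$. Then $\mathsf X_3$ kills $S$ and also vanishes.

The claim applies to (2.8), so $X=0$. It then applies to (2.10), so every $[\gamma^a,Y_k]$ vanishes, and then so does every $[\gamma^a,Y_0]$. Hence $Y=0$ on $O$.

Write $T_l\epsilon=\mathsf T_l\bar\epsilon$, $\tilde{\mathsf T}_l={\rm tr}\,\mathsf T_l-\mathsf T_l$, $Z=-iV_0$ and $\nu\epsilon=\overline{i\mu\epsilon}$. The matrix $\nu$ is a complex combination of anti-Hermitian matrices. Eqs. (2.7) and (2.12) become

$$\partial_k\epsilon+U_k\epsilon+Z\epsilon j_k+\varepsilon_{klm}\mathsf T_l\bar\epsilon j_m=0,\tag{6.2}$$

$$\nu\epsilon+\tilde{\mathsf T}_l\epsilon j_l=\bar P_l\bar\epsilon j_l .\tag{6.3}$$

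Local $SU(4)$ transformations are field redefinitions. The remaining phase in $U(4)$ preserves the form of these equations. It rotates $T$ and $\mu$, shifts $U_k$ by a multiple of $i$, and replaces $P$ by $\sigma P$ with $|\sigma|=1$.

### 6.3 the type I case

Let $x_0\in O$ be a point of type I. Bring $S$ to standard form there by a constant transformation, and choose the gauge $V_3=0$ nearby. Eq. (6.2) for $k=1,2$ and Eq. (6.3), imposed on all $\epsilon_A$, form a linear system for

$$\mathcal B=(V_1,V_2,V_0,T,\mu).$$

Consider this system at $x_0$, with the sources $\partial_1\epsilon_A$, $\partial_2\epsilon_A$, $P_1$, $P_2$ set to zero. We call this the test system. Take $\epsilon=(\xi,0)$ with $\xi\in{\rm Im}\,\mathbb H$, and apply (a) to the upper entries of (6.3) and (6.2). This gives

$$\mathsf T_l^{22}=\bar P_l,\qquad\mathsf T_l^{11}=0,\qquad V_k^{11}=Z^{11}=0 .\tag{6.4}$$

Suppose in addition that $P_3=0$. The left side of (6.3) then kills the complex span of $S$. This span contains $(\mathbb H\otimes\mathbb C,0)$, because $\cos\beta\neq0$. So the first columns of $\nu$ and $\tilde{\mathsf T}_l$ vanish. Together with (6.4) this gives $T=0$, and $\epsilon=(0,1)$ then gives $\nu=0$.

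By (a), the lower entry of (6.2) gives $V_k^{21}=Z^{21}=0$. Since $V_k$ and $V_0$ are traceless, their remaining entries lie in ${\rm Im}\,\mathbb H$. For $\epsilon=(0,1)$ we get $V_k^{22}=iV_0^{22}j_k$, so these vanish too.

The linear system is therefore injective at $x_0$. Near $x_0$ it determines $\mathcal B$ as a rational function of $\epsilon_A,\partial_1\epsilon_A,\partial_2\epsilon_A,\kappa,\nabla\kappa$. Eq. (6.2) for $k=3$ then gives $\partial_3\epsilon_A$ as a rational function of the same variables.

We now use (2.11). Let $\epsilon_+$ and $\epsilon_-$ be the parameters equal to $(j_1,0)$ and $(0,1)$ at $x_0$. Take $a=8$ and the inner product with $\gamma^8\epsilon_\pm$. The left side is $m_{88}$ for both signs. Subtracting the $+$ equation from the $-$ equation gives an equation $\mathcal G=0$ that does not contain $m_{ab}$.

By (2.13), the terms of (2.11) in which $\partial_3$ acts on $\mathcal B$ are obtained by putting $\partial_3\mathcal B$ in place of $\mathcal B$ in

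$$\Big(-\gamma^3\gamma^8(2V_0+\gamma^lT_l)-\gamma^3\mu\gamma^8+2\gamma^l\gamma^3\bar T^8_l-\gamma^3[V_0,\gamma^8]-\gamma^{3k}[V_k,\gamma^8]\Big)\epsilon .\tag{6.5}$$

The constant phase used at $x_0$ multiplies every term here, and also $\gamma^8\epsilon$, by the same factor.

At $x_0$ we have $\gamma^9\epsilon_\pm=\epsilon_\pm$ and $\gamma^8\epsilon_\pm=\pm i\epsilon_\pm$. The two commutator terms are orthogonal to $\gamma^8\epsilon_\pm$. This follows from antisymmetry, (6.1), and the fact that $\gamma^4,\dots,\gamma^7$ exchange the two entries. The other three terms contribute

$$\langle\epsilon_\pm,T_3\epsilon_\pm\rangle+\langle\epsilon_\pm,\gamma^3\mu\epsilon_\pm\rangle\mp2\,{\rm Im}\,T_3^8 .$$

On a solution of the test system, (2.12) gives $\langle\epsilon_\pm,\gamma^3\mu\epsilon_\pm\rangle={\rm Re}\,P_3-\langle\epsilon_\pm,\bar T_3\epsilon_\pm\rangle$. The contribution is then ${\rm Re}\,P_3\mp4\,{\rm Im}\,T_3^8$.

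Let $\Theta(\mathcal B)$ be the linear functional multiplying $\partial_3\mathcal B$ in $\mathcal G$ at $x_0$. By (6.4), every solution of the test system satisfies

$$\Theta(\mathcal B)=8\,{\rm Im}\,T^8_3=4\,{\rm Re}(\mathsf T_3^{22}-\mathsf T_3^{11})=4\,{\rm Re}\,P_3 .$$

Hence $\Theta(\mathcal B)-4{\rm Re}\,P_3$ is a linear combination of the test equations. Take the same constant combination of the full equations, differentiate it along $x^3$, and subtract it from $\mathcal G$. Restoring the phase $\sigma$, the resulting equation has no $\partial_3\mathcal B$ at $x_0$, and there it contains $\partial_3^2\kappa$ only through $4{\rm Re}(\sigma\,\partial_3P_3)$.

Now substitute the rational expression for $\mathcal B$. The equation becomes affine in $\partial_3^2\kappa$, with nonzero coefficient near $x_0$, and it contains no $\partial_3^2\epsilon_A$. It can therefore be solved for $\partial_3^2{\rm Re}\,\kappa$ or for $\partial_3^2{\rm Im}\,\kappa$.

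### 6.4 the type II case

Suppose all points near $x_0\in O$ are of type II. Then $W$ varies smoothly, and a local $U(4)$ transformation makes all $\epsilon_A$ real. Choose the axes so that, at $x_0$, (b) holds for $j_3$ and $P_1,P_2$ are independent over $\mathbb R$. This is possible because $\nabla e\times\nabla\theta\neq0$.

Denote real parts by primes. The real part of (6.2) is

$$\partial_k\epsilon+(U_k'-\mathsf T_k')\epsilon+(Z'\epsilon-\mathsf T_l'\epsilon j_l)j_k=0,\tag{6.6}$$

with $U_k'$ anti-Hermitian and $Z',\mathsf T_k'$ Hermitian. The residual $Sp(2)$ freedom sets $U_3'=0$.

With the derivatives omitted, the equations for $k=1,2$ imply

$$(U_1'-\mathsf T_1')\epsilon=(U_2'-\mathsf T_2')\epsilon j_3 .$$

By (b), $U_k'=\mathsf T_k'=0$ for $k=1,2$. What remains is $Z'\epsilon=\mathsf T_3'\epsilon j_3$, so $Z'=\mathsf T_3'=0$ as well. Thus (6.6) determines all these matrices, and then $\partial_3\epsilon_A$, as rational functions of $\epsilon_A,\partial_1\epsilon_A,\partial_2\epsilon_A$.

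The real part of (6.3) is

$$\nu'\epsilon+\tilde{\mathsf T}'_l\epsilon j_l=\epsilon\,\mathbf z,\qquad z_k={\rm Re}(\sigma P_k).$$

This determines $\nu'$ and $z$ uniquely. Indeed, suppose $\nu'\epsilon=\epsilon\mathbf z$ with $z\neq0$, and let $\mathbf n$ be a unit quaternion anticommuting with $\mathbf z$. The solution space meets its image under right multiplication by $\mathbf n$ only in zero. It therefore has dimension at most four and cannot contain $S$. For $z=0$, the equation on $S$ forces $\nu'=0$.

So $z$ is also a rational function of $\epsilon_A,\partial_1\epsilon_A,\partial_2\epsilon_A$. The equations ${\rm Re}(\sigma P_k)=z_k$ for $k=1,2$ determine $\sigma$ rationally. Since $\sigma\ne0$, the equation for $k=3$ can be solved for $\partial_3{\rm Re}\,\kappa$ or for $\partial_3{\rm Im}\,\kappa$.

### 6.5 counting derivatives

In either case, let $f$ be the component of $\kappa$ that we solved for, let $\tilde f$ be the other component, and put $y=(\epsilon_A,f)$. Differentiating the first order equations once, we obtain a system

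$$\partial_3^2y=F .\tag{6.7}$$

The function $F$ is rational and regular at $x_0$. Its arguments are the derivatives of $y$ and $\tilde f$ of order at most two, other than $\partial_3^2y$, and a fixed finite number of constants. The constants specify the axes and the linear combinations chosen above. There are finitely many such families $F$.

By repeated differentiation of (6.7), the derivatives of $\kappa$ at $x_0$ up to order $N$ are rational functions of

- the derivatives of $y$ up to order $N$ containing at most one $\partial_3$, of which there are at most $81(N+1)^2$;
- the $\binom{N+3}{3}$ derivatives of $\tilde f$ up to order $N$;
- the constants.

But $\kappa$ has $2\binom{N+3}{3}$ real derivatives up to order $N$. For large $N$ this exceeds the number of variables above, so these rational functions are algebraically dependent. Each family therefore gives a nonzero polynomial in the derivatives of $\kappa$ that vanishes at $x_0$.

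Let $\Pi$ be the product of these polynomials and the two factors chosen at the start. It vanishes outside $O$, at points of type I, and on open sets of type II. Every other point is a limit of points of type I, so $\Pi$ vanishes everywhere.

The condition that $\Pi\ne0$ at some point is open. It can be achieved by an arbitrarily small smooth change of $\tau$ inside any given ball. This proves (B). The count leaves room for one arbitrary function of three variables, and the family of Sec. 5 has exactly one.
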